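\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}
\counterwithin{figure}{section}
\counterwithin{table}{section}

\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\low}{low}

\title{Counting lattice paths by flaws with respect to a convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
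Fix a boundary path $B$ from $(0,0)$ to $(r,s)$ with steps $(1,0)$ and $(0,1)$, and let $W_k$ be the set of paths with the same ends that have exactly $k$ flaws (lattice points strictly above~$B$). Firoozi, Jedwab and Rattan found $|W_k|$ when $B$ is cut out by the straight line joining its ends. We find $|W_k|$ whenever $B$ is convex, that is, cut out by the graph of an arbitrary concave function. We give a bijection from an explicit subset of $W_k$ to $W_{k+1}$, so that $|W_k|$ is weakly decreasing in~$k$, and we determine exactly where it is constant. We also express $|W_k|$ in closed form as a sum over concave lattice polygons. The hypothesis is best possible: both the identity given by the bijection and the closed form fail for every boundary that is not convex. The bijection works for arbitrary real steps, and extends Sparre Andersen's equivalence principle from straight lines to concave curves.
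\end{abstract}

\section{Introduction}

Figure~\ref{fig:sample} shows a lattice path and a concave curve, both running from $(0,0)$ to $(5,3)$. Four lattice points of the path are above the curve. Our aim is to count paths by the number of such points, for every concave curve. The case of the straight line joining the two ends was settled by Firoozi, Jedwab and Rattan~\cite{FJR}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray!30] (0,0) grid (5,3);
\draw[thick,red!60] (0,0)--(2,2)--(5,3);
\draw[ultra thick,blue] (0,0)--(0,1)--(1,1)--(1,2)--(3,2)--(3,3)--(5,3);
\fill[orange] (0,1) circle (3.5pt) (1,2) circle (3.5pt) (3,3) circle (3.5pt) (4,3) circle (3.5pt);
\begin{scope}[shift={(7,0)}]
\draw[gray!30] (0,0) grid (5,3);
\draw[thick,red!60] (0,0)--(2,2)--(5,3);
\draw[ultra thick] (0,0)--(1,0)--(1,1)--(2,1)--(2,2)--(5,2)--(5,3);
\end{scope}
\end{tikzpicture}
\caption{Left: a path with four points above the graph of $f(x)=\min(x,(x+4)/3)$. Right: the boundary $B=\mathsf{RURURRRU}$ cut out by~$f$.}
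\label{fig:sample}
\end{figure}

Let $r,s$ be non-negative integers with $n=r+s\ge1$. A \emph{path} is a word in the steps $\sR=(1,0)$ and $\sU=(0,1)$, drawn from the origin and contained in the rectangle $[0,r]\times[0,s]$. We write $p_i$ for the point reached by the path $p$ after $i$ steps, and $\overline{p}$ for the reversed word. A \emph{subpath} is a block of consecutive steps. Let $W$ be the set of the $\binom nr$ paths that end at~$(r,s)$.

\begin{definition}[Flaws and the sets $W_k$]
Fix a path $B\in W$, the \emph{boundary}, and let $h(i)$ be the number of steps $\sU$ among its first $i$ steps. A lattice point $(x,y)$ of the rectangle is a \emph{flaw} if $y>h(x+y)$. Let $N(p)$ be the number of flaws on a path~$p$, and call $p$ \emph{flawless} if $N(p)=0$. Put $W_k=\{p\in W: N(p)=k\}$.
\end{definition}

Neither $(0,0)$ nor $(r,s)$ is a flaw, so $W_k$ is empty for $k\ge n$.

\begin{definition}[Convex boundary]
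The boundary $B$ is \emph{convex} if there is a concave function $f\colon[0,r]\to\mathbb R$ such that the flaws are precisely the lattice points $(x,y)$ of the rectangle with $y>f(x)$.
\end{definition}

Every concave $f$ with $f(0)\ge0$ and $f(r)\ge s$ cuts out a boundary in this way, namely the highest path in $W$ with no point above the graph. Indeed, replacing $f$ by $\min(f,s)$ leaves the flaws unchanged and makes $f$ non-decreasing. The boundary cut out by the line from $(0,0)$ to $(r,s)$ has $h(i)=\lfloor is/n\rfloor$, and we call it the \emph{chord}. No line cuts out the boundary of Figure~\ref{fig:sample}, since a linear $f$ with $f(0)<1$ and $f(2)\ge2$ has $f(4)>3$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccccc|}
\hline
$k$ & 0&1&2&3&4&5&6&7\\
\hline
$|W_k|$ & 14&14&10&7&4&3&2&2\\
$|W_k|-|W_{k+1}|$ & 0&4&3&3&1&1&0&2\\
\hline
\end{tabular}
\caption{The values $|W_k|$ for the boundary of Figure~\ref{fig:sample}.}
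\label{tab:values}
\end{table}

Table~\ref{tab:values} suggests two properties of convex boundaries.
\begin{enumerate}[label=P\arabic*]
\item\label{P1} (\textbf{Weakly decreasing}). The value $|W_k|$ never increases with~$k$.
\item\label{P2} (\textbf{Constant on blocks}). The value $|W_k|$ stays constant on blocks of consecutive $k$, and the blocks can be read off from~$B$.
\end{enumerate}
As in \cite{FJR}, we account for the differences $|W_k|-|W_{k+1}|$ by a subset $S_k$ of~$W_k$. We define it through a classical rearrangement of the steps.

\begin{definition}[The maps $\Phi$, $\rho$ and the subset $S_k$]
For a path $p$, let $\high(p)$ be the word formed by the steps of $p$ that end at flaws, and let $\low(p)$ be the word formed by the other steps, both in their original order. Put
\[
\Phi(p)=\overline{\high(p)}\,\low(p).
\]
Let $\rho$ be the permutation of $W$ that moves the last step of a path to the front. Define
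\[
S_k=\{p\in W_k:\ \rho\Phi(p)\text{ is flawless}\}.
\]
\end{definition}

The map $\Phi$ permutes $W$ (Lemma~\ref{lem:any}). For the path $p=\mathsf{URURRURR}$ of Figure~\ref{fig:sample} we have $\Phi(p)=\mathsf{RUUU}\,\mathsf{RRRR}$. The path $\rho\Phi(p)=\mathsf{RRUUURRR}$ has a flaw, so $p\in W_4\setminus S_4$. Applying $\Phi^{-1}$ to it gives $\mathsf{URURURRR}$, which has five flaws.

\subsection{Main combinatorial result and consequences}

\begin{thm}[Main combinatorial result]\label{thm:main}
Let $B$ be convex and let $0\le k<n$. Then $\Phi^{-1}\rho\,\Phi$ maps $W_k\setminus S_k$ bijectively onto $W_{k+1}$. In particular,
\begin{equation}\label{eq:main}
|W_k\setminus S_k|=|W_{k+1}|.
\end{equation}
\end{thm}

For the chord and $k<n-1$, the set $S_k$ is the set of min-max paths of~\cite{FJR} (see Remark~\ref{rem:minmax}), and \eqref{eq:main} is the main combinatorial result of that paper. Property~\ref{P1} follows at once.

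\begin{cor}[Weakly decreasing]\label{cor:decreasing}
If $B$ is convex, then $|W_0|\ge|W_1|\ge\cdots\ge|W_{n-1}|$.
\end{cor}

The next result decides when $S_k$ is empty, and is the precise form of property~\ref{P2}.

\begin{thm}[Location of the blocks]\label{thm:blocks}
Let $B$ be convex and let $1\le m\le n$. Then $|W_{m-1}|>|W_m|$ if and only if there is an integer $t$ satisfying \textup{(a)} and, when $m\ge2$, also \textup{(b)} and \textup{(c)}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s-h(n-m)\le t\le h(m)$;
\item some subpath of $B$ of length $m$ ends with $\sU$ and has at most $t$ steps $\sU$;
\item some subpath of $B$ of length $m$ begins with $\sR$ and has at least $t$ steps $\sU$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:blocks}
Let $B$ be convex, begin with $\sR$ and end with $\sU$. For $1\le m\le n$, we have $|W_{m-1}|>|W_m|$ if and only if $h(m)+h(n-m)\ge s$.
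\end{cor}

\begin{proof}
If (a) holds, then the last $m$ steps of $B$ satisfy (b) and the first $m$ steps satisfy~(c).
\end{proof}

\subsection{The value of $|W_k|$ and the main enumerative result}

We use the quantities of \cite{FJR}, now in all directions at once. Let $a,b$ be coprime non-negative integers. For $i\ge 1$ and a partition $\lambda=\langle1^{m_1}2^{m_2}\cdots\rangle$ with $\ell(\lambda)$ parts, put
\[
c_i=\frac1{i(a+b)}\binom{i(a+b)}{ia},\qquad c_\lambda=\prod_{i\ge1}\frac{c_i^{m_i}}{m_i!},
\]
and let
\[
H^{a,b}_g=\sum_{\lambda\vdash g}c_\lambda,\qquad E^{a,b}_g=\sum_{\lambda\vdash g}(-1)^{g-\ell(\lambda)}c_\lambda,\qquad H_0^{a,b}=E_0^{a,b}=1.
\]
Each non-zero vector $e\in\mathbb Z_{\ge0}^2$ is uniquely of the form $(ga,gb)$ with $a,b$ coprime and $g\ge1$. To it we attach the polynomial
\begin{equation}\label{eq:De}
D_e(u)=\sum_{j=0}^g(-1)^jE^{a,b}_jH^{a,b}_{g-j}\,u^{j(a+b)}.
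\end{equation}

\begin{definition}[Concave polygons]
A \emph{concave polygon} is a sequence $\Pi=(e_1,\dots,e_\ell)$ of non-zero vectors in $\mathbb Z_{\ge0}^2$, its \emph{edges}, with strictly decreasing slopes (a vertical edge has slope~$\infty$). Its \emph{vertices} are the partial sums of the edges. Let $\mathcal P(B)$ be the set of concave polygons from $(0,0)$ to $(r,s)$ none of whose vertices is a flaw.
\end{definition}

\begin{thm}[Path enumeration formula]\label{thm:formula}
Let $B$ be convex. Then
\begin{equation}\label{eq:gf}
(1-u)\sum_{k}|W_k|\,u^k=\sum_{\Pi\in\mathcal P(B)}\ \prod_{e\in\Pi}D_e(u).
\end{equation}
Equivalently, writing the edges of $\Pi$ as $(g_ia_i,g_ib_i)$ for $1\le i\le\ell$, with $a_i,b_i$ coprime,
\begin{equation}\label{eq:formula}
|W_k|=\sum_{\Pi\in\mathcal P(B)}\ \sum_{\substack{0\le j_i\le g_i\\ \sum_i j_i(a_i+b_i)\le k}}\ \prod_{i=1}^{\ell}(-1)^{j_i}E^{a_i,b_i}_{j_i}H^{a_i,b_i}_{g_i-j_i}.
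\end{equation}
\end{thm}

Remark~\ref{rem:ends} extends this to concave curves passing below one or both ends of the paths.

\subsection{The role of convexity}

The hypothesis of Theorems~\ref{thm:main} and~\ref{thm:formula} cannot be weakened for even one boundary.

\begin{thm}[Convexity is necessary]\label{thm:converse}
For an arbitrary boundary $B$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B$ is convex.
\item The identity \eqref{eq:main} holds for all $k$ with $0\le k<n$.
\item Property~\ref{P1} holds for every non-empty subpath of $B$, taken as a boundary in its own right.
\item The formula \eqref{eq:formula} holds for $k=0$.
\end{enumerate}
\end{thm}

\subsection{Background on counting paths that cross a boundary}

\subsubsection{Linear boundaries}

The subject starts with the theorem of Chung and Feller~\cite{CF} on the diagonal of a square. For a general chord, Bizley~\cite{Biz} found $|W_0|$ and $|W_{n-1}|$, and Firoozi, Jedwab and Rattan~\cite{FJR} found every~$|W_k|$. Other expressions for Bizley's two numbers have since been given by Verbeken, Vanhoyweghen and Ginis~\cite{VVG}.

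Linear boundaries also belong to fluctuation theory. Sparre Andersen's equivalence principle~\cite{SA} says that, over the orderings of a list of real numbers, the number of positive partial sums is distributed as the position of the first maximum. Brandt~\cite{Brandt} extended this to partial sums exceeding a fixed level, and Wendel~\cite{Wendel} found the law of the order statistics of the partial sums. Foata and Sch\"utzenberger~\cite{FS} gave an algebraic treatment of the principle. The map $\Phi$ is the rearrangement used to prove the principle in Feller's book \cite[Section XII.8]{Feller}. Thus neither $\Phi$ nor its behaviour for a line is new. Our contribution to this circle of ideas is that $\Phi$ needs only a concavity inequality in place of additivity (Proposition~\ref{prop:key}). This gives the equivalence principle and Wendel's identity for every concave curve (Theorem~\ref{thm:general}). To our knowledge, these extensions have not been noticed before.

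\subsubsection{Non-linear boundaries}

Flawless paths under an arbitrary boundary are counted by a determinant; see the survey~\cite{Kra}. Irving and Rattan~\cite{IR} counted paths under a cyclically shifting piecewise linear boundary, and Guo and Wang~\cite{GW} gave a Chung--Feller theorem in that setting. Our boundary is instead fixed. The boundaries that we call convex are known in combinatorics on words as digitally convex words~\cite{BLPR,DFF}.

The case $k=0$ of Theorem~\ref{thm:formula} amounts to the decomposition of a walk along its concave majorant, which goes back to Sparre Andersen and Spitzer~\cite{Spitzer}; see Abramson and Pitman~\cite{AP}. To reach all $k$, we apply that decomposition to a random sample of the points of a path. Sampling has been used to turn occupation times into persistence probabilities by Aurzada, D\"oring and Pitters~\cite{ADP}. The logarithmic argument in Proposition~\ref{prop:edge} is the factorization method of Gessel~\cite{Gessel}. All our proofs are self-contained.

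\section{Special cases and example of the main results}

We begin with the chord and with lines parallel to it.

\begin{cor}[Lines of rational slope]\label{cor:line}
Let $a,b$ be coprime positive integers, let $(r,s)=(ga,gb)$, and let $d$ be an integer with $0\le d<\min(a,b)$. Let $B$ be cut out by the line $ay-bx=d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $1\le m\le n$, we have $|W_{m-1}|>|W_m|$ if and only if $mb\equiv j\pmod{a+b}$ for some $j$ with $|j|\le d$.
\item \textup{(Firoozi--Jedwab--Rattan~\cite{FJR}.)} If $d=0$ and $0\le k<n$, then
\[
|W_k|=\sum_{j=0}^{\lfloor k/(a+b)\rfloor}(-1)^jE^{a,b}_jH^{a,b}_{g-j}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
We have $h(i)=\lfloor(ib+d)/(a+b)\rfloor$, so $B$ begins with $\sR$ and ends with~$\sU$. The inequality of Corollary~\ref{cor:blocks} becomes
\[
\left\lfloor\frac{mb+d}{a+b}\right\rfloor\ge\left\lceil\frac{mb-d}{a+b}\right\rceil,
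\]
which says that $[mb-d,mb+d]$ contains a multiple of $a+b$. This proves~(a). A concave polygon with two or more edges has a vertex strictly above the line joining its ends. So for $d=0$ the set $\mathcal P(B)$ consists of the single edge $(ga,gb)$, and \eqref{eq:formula} gives~(b).
\end{proof}

We can also identify the convex boundaries that behave as in the Chung--Feller theorem.

\begin{cor}[Uniform distribution]
Let $B$ be convex and let $r,s\ge1$. Then $|W_0|=\cdots=|W_{n-1}|$ if and only if $\gcd(r,s)=1$ and $B$ is the chord.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:line}(a) with $g=1$ and $d=0$. Suppose that the values are equal. Then $W_{n-1}$ is non-empty, which forces $B$ to begin with $\sR$ and end with~$\sU$. By Corollary~\ref{cor:blocks}, $h(m)+h(n-m)\le s-1$ for $0<m<n$. Convexity gives $h(i)\ge\lfloor is/n\rfloor$ for all $i$. The sum $\lfloor ms/n\rfloor+\lfloor(n-m)s/n\rfloor$ equals $s$ if $n$ divides $ms$, and $s-1$ otherwise. Hence $h(m)=\lfloor ms/n\rfloor$ and $n\nmid ms$ for $0<m<n$, as required.
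\end{proof}

\begin{example}[Computation for a non-linear boundary]
Let $B$ be the boundary of Figure~\ref{fig:sample}. The non-flaws strictly above the line from $(0,0)$ to $(5,3)$ are $(1,1)$, $(2,2)$ and $(3,2)$. No concave polygon from $(0,0)$ to $(5,3)$ has two of them as vertices, so $\mathcal P(B)$ has four members. From
\[
H_2^{1,1}=2,\quad E_2^{1,1}=-1,\quad H_2^{2,1}=3,\quad E_2^{2,1}=-2,
\]
and $H_1^{a,b}=E_1^{a,b}=\frac1{a+b}\binom{a+b}a$, we obtain their contributions:
\[
\begin{array}{l|l}
\Pi&\prod_{e\in\Pi}D_e(u)\\[2pt]\hline
(5,3)&7(1-u^8)\\
(1,1),\,(4,2)&(1-u^2)(3-u^3-2u^6)\\
(2,2),\,(3,1)&(2-u^2-u^4)(1-u^4)\\
(3,2),\,(2,1)&2(1-u^5)(1-u^3)
\end{array}
\]
The total is $14-4u^2-3u^3-3u^4-u^5-u^6-2u^8$, and the partial sums of its coefficients are the values $|W_k|$ in Table~\ref{tab:values}. Also $h(0),\dots,h(8)=0,0,1,1,2,2,2,2,3$, so $h(m)+h(8-m)<3$ only for $m=1$ and $m=7$. By Corollary~\ref{cor:blocks}, the only equalities are $|W_0|=|W_1|$ and $|W_6|=|W_7|$.
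\end{example}

\section{Proof of the main combinatorial result}\label{sec:bijection}

\subsection{Proof outline}

For a path $q$, let $q^{(i)}$ be the path obtained by deleting the first $i$ steps of $q$ and drawing the remainder from the origin. Its points are $q_j-q_i$ for $j\ge i$. For $q\in W$ in the second definition, put
\[
\tau(q)=\min\{i\ge0: q^{(i)}\text{ is flawless}\},\qquad
\tau^+(q)=\min\{i\ge1: q^{(i)}\text{ is flawless}\}.
\]
These exist because the empty path is flawless. We show that for a convex boundary, $\Phi$ converts the statistic $N$ into~$\tau$, and $\rho\Phi$ converts $N+1$ into~$\tau^+$. The theorem follows because $\tau$ and $\tau^+$ agree on paths that have a flaw.

Convexity is used only to establish the following condition, which we isolate for use in Section~\ref{sec:converse}:
\begin{equation}\label{eq:L}
\low(p)\text{ is flawless for every }p\in W.\tag{L}
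\end{equation}

\subsection{The action of $\Phi$}\label{subsec:Phi}

In this subsection $B$ is arbitrary. For a path $w$ and a step $x$, the definition of $\Phi$ gives
\begin{equation}\label{eq:rec}
\Phi(wx)=\begin{cases}x\,\Phi(w)&\text{if $wx$ ends at a flaw},\\ \Phi(w)\,x&\text{otherwise}.\end{cases}
\end{equation}
Let $w$ have length $l$, and put $k=N(w)$ and $q=\Phi(w)$. We follow the growth of $q$ under \eqref{eq:rec} by means of nested \emph{windows} $[i_t,j_t]$ for $0\le t\le l$. Set $[i_0,j_0]=[k,k]$. For $t\ge1$, obtain $[i_t,j_t]$ from the preceding window by a \emph{left move}, decreasing the left end by~$1$, if $w_t$ is a flaw. Otherwise obtain it by a \emph{right move}, increasing the right end by~$1$. The last window is $[0,l]$. The steps of $q$ inside window $t$ are the first $t$ steps of $w$ in some order, so
\begin{equation}\label{eq:window}
q_{j_t}-q_{i_t}=w_t.
\end{equation}

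\begin{lemma}\label{lem:any}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\Phi$ permutes the paths with any given endpoint.
\item Let $k=N(w)$ and $q=\Phi(w)$. For each $i<k$ there is $j\ge k$ such that $q_j-q_i$ is a flaw.
\item We have $\tau(\Phi(w))\ge N(w)$, with equality if and only if $\low(w)$ is flawless.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ preserves the endpoint, and the endpoint tells us which case of \eqref{eq:rec} applies. So $\Phi(wx)$ determines $x$ and $\Phi(w)$, and (a) follows by induction on the length. For~(b), the first window with left end $i$ arises by a left move, and its right end is at least~$k$; now use \eqref{eq:window}. Part (c) follows from (b), since $q^{(k)}=\low(w)$.
\end{proof}

\subsection{The effect of convexity}\label{subsec:convex}

Now let $B$ be cut out by the concave function~$f$. The \emph{elevation} of a point $v=(x,y)$ is $\varepsilon(v)=y-f(x)$, so the flaws are the points of positive elevation.

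\begin{obs}\label{obs:cross}
Let $v_1,v_2,v_3$ be the displacements of three consecutive, possibly empty, subpaths of a path. Their first coordinates are non-negative, and the increment of a concave function over an interval does not increase when the interval is shifted to the right. Therefore
\[
\varepsilon(v_1+v_2)+\varepsilon(v_2+v_3)\le\varepsilon(v_2)+\varepsilon(v_1+v_2+v_3).
\]
Consequently, if neither $v_2$ nor $v_1+v_2+v_3$ is a flaw, then at most one of $v_1+v_2$ and $v_2+v_3$ is a flaw.
\end{obs}

\begin{prop}\label{prop:key}
Let $w$ be a path of length $l$ and let $q=\Phi(w)$. If $w_t$ is not a flaw, then $q_j-q_{i_t}$ is not a flaw for any $j$ with $j_t\le j\le l$.
\end{prop}

\begin{proof}
We use induction on~$j$. The case $j=j_t$ is \eqref{eq:window}. Let $j>j_t$, and let $[i,j]$ be the first window with right end~$j$. It comes after window $t$, so $i\le i_t$. It arises by a right move, so
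\begin{enumerate}
\item $q_j-q_i$ is not a flaw.
\end{enumerate}
If $i=i_t$ we are done, so suppose $i<i_t$. Let $[i,j']$ be the first window with left end~$i$. It arises by a left move, after window $t$ and strictly before $[i,j]$. Hence $j_t\le j'<j$ and
\begin{enumerate}[resume]
\item $q_{j'}-q_i$ is a flaw,
\item $q_{j'}-q_{i_t}$ is not a flaw, by the inductive hypothesis.
\end{enumerate}
Apply Observation~\ref{obs:cross} with $v_1=q_{i_t}-q_i$, $v_2=q_{j'}-q_{i_t}$ and $v_3=q_j-q_{j'}$. Statements 1, 2 and 3 show that $v_2+v_3=q_j-q_{i_t}$ is not a flaw.
\end{proof}

Taking $t=0$ shows that $\low(w)$ is flawless, because the origin is not a flaw. So every convex boundary satisfies \eqref{eq:L}, and the next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:finish}
Let $B$ be a boundary satisfying \eqref{eq:L}, and let $0\le k<n$. Then $\Phi^{-1}\rho\,\Phi$ maps $W_k\setminus S_k$ bijectively onto $W_{k+1}$, and
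\begin{equation}\label{eq:Sk}
\rho\Phi(S_k)=\{q\in W: q\text{ is flawless and }\tau^+(q)=k+1\}.
\end{equation}
\end{prop}

\begin{proof}
Let $p\in W$, and write $p=wx$ with $x$ a single step. Since $(r,s)$ is not a flaw,
\begin{equation}\label{eq:last}
N(w)=N(p),\qquad\low(p)=\low(w)\,x,\qquad\rho\Phi(p)=x\,\Phi(w).
\end{equation}
By \eqref{eq:L}, both $\low(p)$ and $\low(w)$ are flawless. Lemma~\ref{lem:any}(c) then gives
\[
\tau(\Phi(p))=N(p),\qquad\tau^+(\rho\Phi(p))=1+\tau(\Phi(w))=N(p)+1.
\]
Both $\Phi$ and $\rho\Phi$ permute $W$, so
\[
\Phi(W_{k+1})=\{q\in W:\tau(q)=k+1\},\qquad\rho\Phi(W_k)=\{q\in W:\tau^+(q)=k+1\}.
\]
The flawless members of the second set form $\rho\Phi(S_k)$, by the definition of~$S_k$. Its other members are exactly the members of the first set.
\end{proof}

\begin{remark}\label{rem:minmax}
Let $B$ be the chord and let $q\in W$ be flawless. Then $q^{(m)}$ is flawless exactly when $q_m$ is on the line joining $(0,0)$ to~$(r,s)$. So the set \eqref{eq:Sk} consists of the paths $q'q''$, where $q'$ has length $k+1$ and stays strictly below the line except at its two ends, and $q''$ is flawless. Since $\rho\Phi(q''\,\overline{q'})=q'q''$, the set $S_k$ consists of the paths $q''\,\overline{q'}$. For $k<n-1$ these are the min-max paths of~\cite{FJR}. The bijection constructed there is of a different kind: it exchanges two adjacent subpaths.
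\end{remark}

\subsection{The location of the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By Proposition~\ref{prop:finish}, $|W_{m-1}|>|W_m|$ if and only if there is a flawless $q\in W$ with $\tau^+(q)=m$. We describe $q$ by the number $y(j)$ of steps $\sU$ among its first $j$ steps, and put $t=y(m)$. Then $q$ and $q^{(m)}$ are both flawless if and only if
\begin{equation}\label{eq:two}
y(j)\le h(j)\quad(0\le j\le n),\qquad y(j)\le t+h(j-m)\quad(m\le j\le n).
\end{equation}

Suppose that such a $q$ exists. Taking $j=m$ in the first inequality and $j=n$ in the second gives~(a). Let $m\ge2$. By \eqref{eq:Sk} and \eqref{eq:last}, we have $q=x\,\Phi(w)$ with $N(w)=m-1$. So by Lemma~\ref{lem:any}(b), for each $i$ with $1\le i\le m-1$ there is $j\ge m$ such that
\begin{equation}\label{eq:sees}
y(j)-y(i)\ge h(j-i)+1.
\end{equation}
For $i=1$, compare \eqref{eq:sees} with $y(j)\le h(j)\le h(j-1)+1$ to get $y(j)=h(j)=h(j-1)+1$. Thus step $j$ of $B$ is $\sU$, and $h(j)-h(j-m)\le t$ by \eqref{eq:two}. This is~(b). For $i=m-1$, with the corresponding~$j$, we have
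\[
h(j-m+1)+1\le y(j)-y(m-1)\le y(j)-t+1\le h(j-m)+1,
\]
so $h(j-m+1)=h(j-m)=y(j)-t$. Thus step $j-m+1$ of $B$ is $\sR$, and $h(j)-h(j-m)\ge t$ because $h(j)\ge y(j)$. This is~(c).

Conversely, let $t$ be as in the theorem, so that $0\le t\le m$. Define
\[
y(j)=\begin{cases}\max(0,\,t-m+j)&\text{for }0\le j\le m,\\ \min(h(j),\,t+h(j-m))&\text{for }m\le j\le n.\end{cases}
\]
By (a), both expressions give $y(m)=t$, and $y(n)=s$. The increments of $y$ are $0$ or~$1$, so $y$ describes a path $q\in W$. It satisfies \eqref{eq:two}, because $h(j)\ge h(m)-(m-j)\ge t-m+j$ for $j\le m$. It remains to show that $q^{(i)}$ has a flaw when $1\le i\le m-1$.

If $i\le m-t$, then $y(i)=0$. Let the subpath in (b) end with step $j$ of~$B$. Then $y(j)=h(j)$, and so
\[
y(j)-y(i)=h(j)>h(j-1)\ge h(j-i).
\]
If $i>m-t$, then $y(i)=t-m+i$. Let the subpath in (c) end with step $j$ of~$B$. Then $y(j)=t+h(j-m)=t+h(j-m+1)$, and so
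\[
y(j)-y(i)=h(j-m+1)+(m-i)>h(j-i).
\]
In either case $q_j-q_i$ is a flaw.
\end{proof}

\subsection{Arbitrary steps}

Fix $n$ labelled vectors in $[0,\infty)\times\mathbb R$ with sum $(r,s)$, and a concave function $f$ on $[0,r]$. In this subsection $W$ is the set of the $n!$ orderings of these vectors, a flaw is a point of positive elevation, and $N(p)$ is the number of flaws among $p_1,\dots,p_n$. The maps $\Phi$, $\rho$ and the sets $W_k$, $S_k$ are defined as before.

\begin{thm}[Equivalence principle for a concave curve]\label{thm:general}
Consider the following statistics on~$W$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f(0)\ge0$, then $N$ and $\tau$ have the same distribution.
\item If $f(0)\ge0$ and $f(r)\ge s$, then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:decreasing} hold.
\item For every concave $f$ and $0\le k<n$, the $(k+1)$st largest of $\varepsilon(p_1),\dots,\varepsilon(p_n)$ has the same distribution as
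\[
\min_{0\le i\le k}\ \max_{k<j\le n}\ \varepsilon(p_j-p_i).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:any}(a),(b), Observation~\ref{obs:cross} and Proposition~\ref{prop:key} use only that the steps have non-negative first coordinates. Lemma~\ref{lem:any}(c) and the deduction of \eqref{eq:L} also use that the origin is not a flaw. Proposition~\ref{prop:finish} uses in addition that $(r,s)$ is not a flaw. This proves (a) and~(b).

For (c), let $q=\Phi(p)$. We claim that $N(p)>k$ if and only if for each $i\le k$ there is $j>k$ such that $q_j-q_i$ is a flaw. If $N(p)>k$, this follows from Lemma~\ref{lem:any}(b). If $N(p)\le k$, let $[i_t,j_t]$ be the first window with right end $k+1$. It arises by a right move and has $i_t\le N(p)\le k$. By Proposition~\ref{prop:key}, no $q_j-q_{i_t}$ with $j>k$ is a flaw, which proves the claim. As $\Phi$ permutes $W$, the two statistics in (c) are positive equally often. Applying this to $f+c$ for every real $c$ gives the result.
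\end{proof}

Take steps $(1,X_1),\dots,(1,X_n)$ with partial sums $(j,Z_j)$. For exchangeable random variables $X_i$ and a concave $f$ with $f(0)\ge0$, part (a) gives the identity in law
\[
\#\{1\le j\le n: Z_j>f(j)\}\ \overset{d}{=}\ \min\{i: Z_j-Z_i\le f(j-i)\text{ for all }i\le j\le n\}.
\]
For $f=0$ this is Sparre Andersen's principle, and for constant $f$ it is Brandt's extension. For $f=0$, part (c) is a form of Wendel's identity.

\section{Proof of the main enumerative result}

For a non-zero $e\in\mathbb Z_{\ge0}^2$, let $F_e(u)$ be the polynomial $\sum_k|W_k|u^k$ for the chord from $(0,0)$ to~$e$. We first reduce a convex boundary to chords, and then use the reduction to evaluate~$F_e$.

We compare points with polygons along the antidiagonals $x+y=i$. Given a set of points of a path $p\in W$ that includes both ends, its \emph{hull} is the graph of its least concave majorant in the coordinates $(x+y,\,y)$. The hull is a concave polygon whose vertices belong to the set, and no point of the set lies above it.

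\begin{prop}\label{prop:reduce}
If $B$ is convex, then
\[
(1-u)\sum_k|W_k|u^k=\sum_{\Pi\in\mathcal P(B)}\ \prod_{e\in\Pi}(1-u)F_e(u).
\]
\end{prop}

\begin{proof}
Fix $p\in W$. Give each subset $I$ of $\{p_1,\dots,p_{n-1}\}$ the weight $(1-u)^{|I|}u^{n-1-|I|}$. The subsets that contain no flaw have total weight $u^{N(p)}$.

Let $\Pi(I)$ be the hull of $I\cup\{p_0,p_n\}$. We claim that $I$ contains no flaw if and only if $\Pi(I)\in\mathcal P(B)$. Necessity is clear. For sufficiency, let $B$ be cut out by a non-decreasing concave~$f$. The region $y\le f(x)$ is convex and contains the vertices of $\Pi(I)$, so it contains $\Pi(I)$. A point $(x,y)\in I$ is weakly below a point $(x',y')$ of $\Pi(I)$ on the same antidiagonal. Hence $y\le y'\le f(x')\le f(x)$, proving the claim.

Now fix a concave polygon $\Pi$ from $(0,0)$ to $(r,s)$ with $\ell$ edges, whose vertices all lie on~$p$. We have $\Pi(I)=\Pi$ exactly when $I$ contains the $\ell-1$ interior vertices of $\Pi$ and no point strictly above~$\Pi$. These subsets have total weight $(1-u)^{\ell-1}u^{A}$, where $A$ is the number of points of $p$ strictly above~$\Pi$. A path through the vertices of $\Pi$ consists of one freely chosen subpath for each edge. So the sum of $u^A$ over all such paths is $\prod_{e\in\Pi}F_e(u)$. Summing over $\Pi\in\mathcal P(B)$ and multiplying by $1-u$ gives the result.
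\end{proof}

\begin{prop}\label{prop:edge}
For every non-zero $e\in\mathbb Z^2_{\ge0}$, we have $(1-u)F_e(u)=D_e(u)$.
\end{prop}

\begin{proof}
For coprime $a,b\ge0$, put $G_{a,b}(z)=1+\sum_{g\ge1}(1-u)F_{(ga,gb)}(u)z^g$. The boundary $\sU^s\sR^r$ is convex and has no flaws. For it, Proposition~\ref{prop:reduce} expresses $(1-u)\binom nr$ as a sum over all concave polygons from $(0,0)$ to~$(r,s)$. A concave polygon is determined by choosing at most one edge in each direction. Multiplying by $x^ry^s$, summing over $(r,s)\ne(0,0)$ and adding~$1$ therefore gives
\[
\frac{1-u(x+y)}{1-(x+y)}=\prod_{a,b\text{ coprime}}G_{a,b}(x^ay^b).
\]
The logarithm of the left side is $\sum_{n\ge1}(1-u^n)(x+y)^n/n$. The logarithms of different factors on the right have no monomial in common. Collecting the powers of $x^ay^b$, we get
\[
G_{a,b}(z)=\exp\Big(\sum_{i\ge1}c_iz^i\Big)\exp\Big(-\sum_{i\ge1}c_i\,(u^{a+b}z)^i\Big)
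=\Big(\sum_{g\ge0}H^{a,b}_gz^g\Big)\Big(\sum_{j\ge0}(-1)^jE^{a,b}_ju^{j(a+b)}z^j\Big).
\]
The coefficient of $z^g$ is \eqref{eq:De}.
\end{proof}

Propositions~\ref{prop:reduce} and~\ref{prop:edge} give \eqref{eq:gf}. Dividing by $1-u$ and extracting the coefficient of $u^k$ gives \eqref{eq:formula}. This proves Theorem~\ref{thm:formula}.

\begin{remark}[Ends above the curve]\label{rem:ends}
Let $f$ be any concave function on $[0,r]$, and let $N(p)$ count all the points $p_0,\dots,p_n$ above its graph. For non-flaws $v=(x,y)$ and $v'=(x',y')$ of the rectangle with $x\le x'$ and $y\le y'$, let $D(v,v')$ be the sum of $\prod_{e\in\Pi}D_e(u)$ over the concave polygons $\Pi$ from $v$ to $v'$ with no flaw as a vertex, and put $D(v,v)=1$. Then
\[
\sum_{p\in W}u^{N(p)}=\binom nr u^{n+1}+(1-u)\sum_{v,v'}\binom{x+y}{x}\binom{n-x'-y'}{r-x'}u^{\,x+y+n-x'-y'}D(v,v').
\]
To see this, give each subset $I$ of $\{p_0,\dots,p_n\}$ the weight $(1-u)^{|I|}u^{n+1-|I|}$, and sum over those with no flaw. The empty subset gives the first term. Group the others by their first point $v$ and last point~$v'$. If $v\ne v'$, then $f$ cuts out a convex boundary from $v$ to $v'$, to which \eqref{eq:gf} applies.
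\end{remark}

\section{Proof that convexity is necessary}\label{sec:converse}

We now prove Theorem~\ref{thm:converse}. We already know that (i) implies (ii) and~(iv). We show that (ii) implies \eqref{eq:L}, that \eqref{eq:L} implies (iii), and that each of (iii) and (iv) implies~(i).

\subsection{The identity implies the hereditary property}

\emph{Condition \textup{(ii)} implies \eqref{eq:L}.} For $q\in W$, let $\sigma(q)$ be the least $i\ge0$ such that $\rho^{-i}q$ is flawless, or $\infty$ if there is none. Let $\sigma^+(q)$ be the least such $i\ge1$. For $0\le i\le n$ the path $\rho^{-i}q$ begins with $q^{(i)}$, so $\sigma\ge\tau$ and $\sigma^+\ge\tau^+$.

By (ii), $|W_k|=\sum_{j\ge k}|S_j|$. For $p\in S_j$, the path $q=\rho\Phi(p)$ is flawless, and $\tau^+(q)\ge j+1$ by \eqref{eq:last} and Lemma~\ref{lem:any}(c). Hence
\begin{equation}\label{eq:chain}
|W_k|\le\#\{q\in W\text{ flawless}:\sigma^+(q)>k\}\le\#\{q'\in W:\sigma(q')=k\}.
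\end{equation}
For the second inequality, send $q$ to $q'=\rho^{\,k-\sigma^+(q)}q$. Then $\sigma(q')=k$, and $q$ is recovered as the first flawless path among $\rho q',\rho^2q',\dots$.

Summed over $k$, the left side of \eqref{eq:chain} gives $|W|$ and the right side gives at most~$|W|$. So equality holds for every $k$, and $\sigma$ has the same distribution as~$N$. But $\Phi$ permutes $W$, and
\[
\sigma(\Phi(p))\ge\tau(\Phi(p))\ge N(p)\qquad\text{for all }p\in W.
\]
Both inequalities are therefore equalities for every~$p$, and Lemma~\ref{lem:any}(c) gives \eqref{eq:L}.

\emph{Condition \eqref{eq:L} implies \textup{(iii)}.} Write $B=B_1B'B_2$ with $B'$ non-empty. Let $w$ be a path with the same endpoint as $B'$, and let $w'$ be the word formed by the steps of $w$ that do not end at flaws with respect to~$B'$. With respect to $B$ we have $\low(B_1wB_2)=B_1w'B_2$, which is flawless by \eqref{eq:L}. So $w'$ is flawless with respect to~$B'$. Thus $B'$ satisfies \eqref{eq:L}, and Proposition~\ref{prop:finish} gives property~\ref{P1} for~$B'$.

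\subsection{Non-convex boundaries}

Suppose that $B$ is not convex, and let $\hat h$ be the least concave majorant of $h$ on $[0,n]$. The top of the convex hull of the non-flaws is the graph of a concave function. This function does not cut out $B$, so the convex hull contains a flaw $v=(x,y)$. The convex region $\{(x',y'):y'\le\hat h(x'+y')\}$ contains every non-flaw, and so contains~$v$. With $l=x+y$, we obtain
\begin{equation}\label{eq:gap}
h(l)<y\le\hat h(l).
\end{equation}

\emph{Condition \textup{(iii)} fails.} Let $i<l<j$ be the integers nearest to $l$ on either side at which $h=\hat h$. Let $B'$ consist of steps $i+1,\dots,j$ of $B$, and let it have length $n'$ and displacement~$T$. The function $\hat h$ is linear on $[i,j]$, so the interior points of $B'$ lie strictly below the line $L$ from the origin to~$T$. By \eqref{eq:gap}, the translate $v'$ of $v$ is a flaw with respect to $B'$ that lies weakly below~$L$.

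Let $w$ be a path from the origin to~$T$. The points of $\overline w$ are the points $T-w_t$. For $0<t<n'$, at least one of $w_t$ and $T-w_t$ is weakly above $L$, and so is a flaw with respect to~$B'$. If $w_t=v'$, then both are flaws. Hence $N(w)+N(\overline w)\ge n'-1$ for all $w$, with strict inequality when $w$ passes through~$v'$. The mean number of flaws thus exceeds $(n'-1)/2$. A weakly decreasing distribution on $\{0,\dots,n'-1\}$ has mean at most $(n'-1)/2$, so property~\ref{P1} fails for~$B'$.

\emph{Condition \textup{(iv)} fails.} For $k=0$, the right side of \eqref{eq:formula} is $\sum_{\Pi\in\mathcal P(B)}\prod_{e\in\Pi}F_e(0)$ by Proposition~\ref{prop:edge}. This counts the paths in $W$ whose hull belongs to $\mathcal P(B)$, and these include all the flawless paths. The slopes of $\hat h$ lie in $[0,1]$, so there is a path $p\in W$ having $\lfloor\hat h(t)\rfloor$ steps $\sU$ among its first $t$ steps, for each~$t$. Since $h\le\lfloor\hat h\rfloor\le\hat h$, the path $p$ has the same hull as $B$, and this hull belongs to $\mathcal P(B)$. But $p_l$ is a flaw by \eqref{eq:gap}. So the right side of \eqref{eq:formula} exceeds~$|W_0|$.

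This completes the proof of Theorem~\ref{thm:converse}.

\section{Conclusion}

The two main results of \cite{FJR}, the identity $|W_k\setminus S_k|=|W_{k+1}|$ and the closed form for $|W_k|$, extend from the chord to all convex boundaries (Theorems~\ref{thm:main} and~\ref{thm:formula}), and in these forms to no others (Theorem~\ref{thm:converse}). Two questions remain.

\begin{enumerate}
\item By Theorem~\ref{thm:main}, every non-constant coefficient on the right of \eqref{eq:gf} is at most zero, although individual polygons contribute terms of both signs. For the chord, $|S_k|$ is a single product. Is there a cancellation-free closed form for $|S_k|$ for every convex boundary?

\item Condition (iii) of Theorem~\ref{thm:converse} must refer to all subpaths. The boundary $\mathsf{URRUUR}$ is not convex, yet its non-zero values $|W_0|,\dots,|W_3|$ are $10,4,4,2$. Which non-convex boundaries have property~\ref{P1}?
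\end{enumerate}

\end{document}
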